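\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{Thm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Met}{\mathrm{Met}}
\newcommand{\one}{\mathbf{1}}

\title{Local formulas for the Euler characteristic\\ and Hopf's sign problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that in even dimensions $n\geq 6$ no local formula for the Euler characteristic has a sign on all metrics of negative, or of positive, sectional curvature. Geroch proved this for the Gauss--Bonnet integrand. Our result covers every measure that is determined by the metric within a fixed distance, with no assumption of finite order, smoothness or continuity. It rests on a version of Gilkey's characterization of characteristic forms in which regularity is replaced by a bound on the total variation. We also find integers $p>q$ and negatively curved metrics such that $p$ copies of a closed manifold can be cut into finitely many pieces and packed isometrically into $q$ copies. This is impossible in dimensions two and four.
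\end{abstract}

\section{Introduction}\label{sec:intro}

Hopf's sign problem asks whether a closed Riemannian manifold $M$ of dimension $n=2m$ satisfies $\chi(M)>0$ if its sectional curvature is positive, and $(-1)^m\chi(M)>0$ if it is negative \cite{Hopf}, \cite[Problems 8 and 10]{Yau}. For surfaces this follows from the Gauss--Bonnet theorem. Milnor observed that in dimension four the Gauss--Bonnet integrand again has the predicted sign at every point \cite{Chern}, and Weinstein \cite{Weinstein} studied the corresponding algebraic question in higher dimensions. Geroch \cite{Geroch} then found a six-dimensional curvature tensor with positive sectional curvature and negative integrand. Klembeck \cite{Klembeck} simplified the example, and Bourguignon and Polombo \cite{BP} investigated the integrands of characteristic numbers further. Recently, Guo, Fang and Lu \cite{GFL} constructed a positively curved metric on $S^3\times S^3$, so the strict inequality fails in positive curvature; see also \cite{Wulle,LP}. As far as we know, the weak inequality $\chi(M)\geq0$ and the case of negative curvature remain open.

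Geroch's example concerns one integrand, but the Euler characteristic has many. One can add the divergence of a natural vector field, average over small balls, or take the expected Poincar\'e--Hopf index of a random vector field. It is therefore natural to ask whether another integrand has the predicted sign. Knill \cite{Knill1} raises this possibility explicitly and pursues it with index expectations in \cite{Knill2}; see also \cite{Knill3}. For piecewise Euclidean metrics, Charney and Davis \cite{CD} conjectured that the local contributions do have the predicted sign. In the smooth setting the closest general result is Gilkey's answer to a question of Singer: a polynomial local invariant whose integral does not depend on the metric is a characteristic form plus a divergence \cite[Chapter 2]{GilkeyBook}. That theorem does not restrict the divergence, and it does not apply to formulas which are irregular or which see a ball of positive radius.

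The aim of this article is to settle the question for all integrands that depend locally on the metric. Invariant theory classifies natural expressions once they are known to be polynomial in the curvature. We show that a sign condition already forces this form. The reason is a counting argument: a small ball of one metric can be copied many times into another, while the total mass that the copies may carry is fixed by the Euler characteristic.

Let us state the result. By a local formula of range $r\geq0$ we mean a rule that assigns to each metric $g$ in a given class a finite signed measure $\mu_g$ on $M$, such that
\begin{itemize}
	\item the measure of a set is determined by the geometry within distance $r$ of that set, and
	\item the total mass $\mu_g(M)$ is the same for all $g$.
\end{itemize}
For $r=0$ the first condition says that $\mu_g$ depends on the germs of $g$; see Definition \ref{def:local}. Nothing else is assumed about the map $g\mapsto\mu_g$. We write $\Pf(R_g)\vol_g$ for the Gauss--Bonnet measure.

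\begin{Thm}
	Let $M$ be a closed connected manifold of even dimension $n$ with $\chi(M)\neq0$ which admits a metric of negative sectional curvature. Let $\mu$ be a local formula of range $r$ and total mass $\chi(M)$, defined on the set of all such metrics on $M$.
	\begin{enumerate}
		\item[(i)] If $r=0$ and every $\mu_g$ is nonnegative or nonpositive, then $\mu_g=\Pf(R_g)\vol_g$ for all $g$.
		\item[(ii)] If $n\geq6$, then for every value of $r$ there is a negatively curved metric $g$ for which $\mu_g$ takes both signs.
	\end{enumerate}
	The same holds for positive sectional curvature. See Theorem \ref{thm:rigidity} and Corollary \ref{cor:hopf}.
\end{Thm}

The theorem applies to a single hyperbolic manifold and to the sphere, where the Euler characteristic is known to have the predicted sign. It does not decide Hopf's problem. It shows that, from dimension six on, the problem cannot be decided by exhibiting a local integrand of the right sign. Part (ii) comes from a finite geometric obstruction: some number of negatively curved copies of $M$ can be cut up and packed isometrically into a smaller number of negatively curved copies, see Corollary \ref{cor:packing}. The method also gives a local index theorem for families of measures of bounded variation, see Corollary \ref{cor:limit}.

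Section \ref{sec:invariant} contains the invariant theory, which identifies the polynomials in the curvature whose integrals do not depend on the metric. In Section \ref{sec:local} we define local formulas and prove two gluing lemmas. In Section \ref{sec:density} we show that a bounded formula of range zero has a density, that this density is a continuous function of the curvature tensor, and that this function is a polynomial. Section \ref{sec:sign} passes to positive range by a duality argument and treats the sign problem.

\section{Invariant theory}\label{sec:invariant}

Throughout, $n\geq2$ and $G\in\{\mathrm{O}(n),\mathrm{SO}(n)\}$. If $G=\mathrm{SO}(n)$, manifolds are oriented, and frames, charts and isometries respect the orientation. Metrics are smooth and frames are orthonormal. The Main Theorem concerns $G=\mathrm{O}(n)$.

Let $\K\subset(\R^n)^{\otimes4}$ be the space of algebraic curvature tensors, with the convention that $R_{1212}$ is a sectional curvature. A $G$-invariant function $\beta$ on $\K$ defines a function $\beta(R_g)$ on every Riemannian $n$-manifold. We normalize the Gauss--Bonnet polynomial $\Pf\colon\K\to\R$ by $\int_M\Pf(R_g)\vol_g=\chi(M)$, and put $\Pf=0$ for odd $n$.

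Let $\delta$ be the Euclidean metric. The linearized curvature of a symmetric $2$-tensor $h$ on an open subset of $\R^n$ is
\[
(\Lin h)_{ijkl}=\tfrac12\big(\partial_j\partial_kh_{il}+\partial_i\partial_lh_{jk}-\partial_i\partial_kh_{jl}-\partial_j\partial_lh_{ik}\big).
\]
If $|h|\leq\frac12$, the curvature tensor of $\delta+h$ in the Gram--Schmidt frame is
\begin{equation}\label{eq:curv}
	R[\delta+h]=\Lin h+O\big(|h|\,|\partial^2h|+|\partial h|^2\big).
\end{equation}
For $R\in\K$ put $(q_R)_{ij}(x)=-\frac13\sum_{k,l}R_{ikjl}x^kx^l$. Then $\Lin q_R=R$. For $\xi,\eta\in\R^n$ define $w(\xi,\eta)\in\K$ by
\[
w(\xi,\eta)_{ijkl}=(\xi_i\eta_j-\xi_j\eta_i)(\xi_k\eta_l-\xi_l\eta_k).
\]
For every smooth function $\varphi$ of one variable,
\begin{equation}\label{eq:wave}
	\Lin\big(\varphi(\xi\cdot x)\,\eta\otimes\eta\big)=-\tfrac12\varphi''(\xi\cdot x)\,w(\xi,\eta).
\end{equation}
Each $q_R$ is a linear combination of tensors $(\xi\cdot x)^2\eta\otimes\eta$. Hence the $w(\xi,\eta)$ span $\K$.

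\begin{defin}
	For $G=\mathrm{O}(n)$, a \textbf{characteristic density} is a polynomial $c\,\Pf$ with $c\in\R$. For $G=\mathrm{SO}(n)$, it is a polynomial $c\,\Pf+\pi$, where $\pi(R_g)$ times the volume form is a universal polynomial in the Pontryagin forms of $g$.
\end{defin}

In the oriented case we need the following instance of Gilkey's theorem on natural forms of weight zero. We use the formulation by polynomials in the curvature given in \cite[Section 2]{Richtsfeld}.

\begin{thm}[Gilkey, \cite{Gilkey73,ABP}]\label{thm:gilkey}
	Let $P\colon\K\to\Lambda^n\R^n$ be an $\mathrm{O}(n)$-equivariant polynomial map which is homogeneous of degree $n/2$. Then the $n$-form $P(R_g)$ is a universal polynomial in the Pontryagin forms of $g$.
\end{thm}

If $\beta$ is a $G$-invariant polynomial on $\K$, then in coordinates $\beta(R_g)\sqrt{\det g}$ is a real-analytic function of the $2$-jet of $g$. Its Euler--Lagrange expression $E_\beta$ is a real-analytic function on the connected manifold of $4$-jets of metrics at $0\in\R^n$. The next statement is in the tradition of Gilkey's and Lovelock's theorems \cite{GilkeyBook,Lovelock}. The test with plane waves in its proof is familiar from the theory of null Lagrangians \cite{BCO,Murat}.

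\begin{prop}\label{prop:invariant}
	Let $\beta$ be a $G$-invariant polynomial on $\K$ such that $E_\beta$ vanishes on a nonempty open set of $4$-jets. Then $\beta$ is a characteristic density.
\end{prop}

\begin{proof}
	By analyticity $E_\beta=0$. Hence $\int_N\beta(R_g)\vol_g$ is independent of $g$ on every closed oriented $n$-manifold $N$. Let $\beta_j$ be the homogeneous part of $\beta$ of degree $j$. Replacing $g$ by $\lambda^2g$ multiplies $\int_N\beta_j(R_g)\vol_g$ by $\lambda^{n-2j}$. So each of these integrals is independent of $g$, and
	\begin{equation}\label{eq:weight}
		\int_N\beta_j(R_g)\vol_g=0\qquad\text{if }2j\neq n.
	\end{equation}
	In particular $\beta_0=0$.

	Fix $j\geq1$ and let $B$ be the symmetric multilinear form belonging to $\beta_j$. Since the $w(\xi,\eta)$ span $\K$, the polynomial
	\[
	b(\xi_1,\eta_1,\dots,\xi_j,\eta_j)=B\big(w(\xi_1,\eta_1),\dots,w(\xi_j,\eta_j)\big)
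	\]
	determines $\beta_j$. We claim that $b$ vanishes whenever its $2j$ arguments are linearly dependent.

	On the torus $\R^n/2\pi\mathbb{Z}^n$ consider the metrics $\delta+th$. The coefficient of $t^j$ in the integral of $\beta_j$ is $\int\beta_j(\Lin h)\,dx$, so this number is zero. We polarize, extend the result complex linearly, and insert $h_a=e^{i\xi_a\cdot x}\eta_a\otimes\eta_a$. By \eqref{eq:wave}, $b=0$ whenever $\xi_a\in\mathbb{Z}^n$ and $\sum_a\xi_a=0$. As $b$ is a polynomial, the same holds for real $\xi_a$. Now $w(\xi,\eta)$ is unchanged by the action of $\mathrm{SL}(2,\R)$ on the pair $(\xi,\eta)$. Therefore $b=0$ whenever there is a relation
	\[
	\sum_a(s_a\xi_a+t_a\eta_a)=0\qquad\text{with }(s_a,t_a)\neq(0,0)\text{ for all }a.
	\]
	Every linearly dependent tuple is a limit of such tuples: perturb the coefficients of a nontrivial relation, and adjust one vector whose coefficient was nonzero. This proves the claim.

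	For $2j>n$ the claim gives $\beta_j=0$. For $2j\leq n$ write $\beta_j=\beta_j^++\beta_j^-$ and $b=b^++b^-$ for the parts that are even and odd under reflections. Both $b^+$ and $b^-$ vanish on dependent tuples. By Weyl's first fundamental theorem \cite{Weyl}, $b^+=F(\Gamma)$, where $\Gamma$ is the Gram matrix of the $2j$ vectors and $F$ is a homogeneous polynomial of degree $2j$. It vanishes on all singular positive semidefinite matrices. These are Zariski dense in the irreducible hypersurface $\det\Gamma=0$, so $\det$ divides $F$. Comparing degrees gives
	\begin{equation}\label{eq:gram}
		b^+=c_j\det\Gamma,\qquad c_j\in\R.
	\end{equation}

	Suppose $2j<n$. Any $2j$ vectors are fixed by a reflection, so $b^-=0$. The curvature tensor of the unit sphere is $\sum_{i<k}w(e_i,e_k)$, and by \eqref{eq:gram} the value of $\beta_j$ on it is $c_j$ times a positive integer. Now \eqref{eq:weight} for $N=S^n$ gives $c_j=0$.

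	Suppose $2j=n$. By the Gauss--Bonnet theorem, the argument leading to \eqref{eq:gram} applies to $\Pf$ as well, and it yields a nonzero constant. Hence $\beta_j^+$ is a multiple of $\Pf$. Finally, $\beta_j^-=0$ if $G=\mathrm{O}(n)$. If $G=\mathrm{SO}(n)$, we apply Theorem \ref{thm:gilkey} to $R\mapsto\beta_j^-(R)\,e_1\wedge\dots\wedge e_n$.
\end{proof}

\section{Local formulas}\label{sec:local}

\subsection{Definition and examples}

Let $M$ be a closed connected $n$-manifold. By an isometry $\phi\colon(O,g)\to(O',g')$ between open subsets of $M$ we mean a diffeomorphism with $\phi^*g'=g$. The distance to the empty set is $\infty$.

\begin{defin}\label{def:local}
	Let $\mathcal{M}$ be a set of metrics on $M$ and let $r\geq0$. A \textbf{local formula of range $r$} on $\mathcal{M}$ assigns to each $g\in\mathcal{M}$ a finite signed Borel measure $\mu_g$ on $M$ with the following properties.
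	\begin{itemize}
		\item[(L)] Let $g,g'\in\mathcal{M}$, let $\phi\colon(O,g)\to(O',g')$ be an isometry between open subsets, and let $A\subset O$ be a Borel set with $d_g(A,M\setminus O)\geq r$ and $d_{g'}(\phi(A),M\setminus O')\geq r$. Then $\mu_{g'}(\phi(A))=\mu_g(A)$.
		\item[(T)] The total mass $\mu_g(M)$ is independent of $g$.
	\end{itemize}
\end{defin}

\begin{example}\label{ex:formulas}
	The following are local formulas of total mass $\chi(M)$.
	\begin{itemize}
		\item The measure $(\Pf(R_g)+\operatorname{div}V_g)\vol_g$ has range $0$ if $V_g$ is a $C^1$ vector field determined by the germs of $g$, compatibly with isometries. The dependence on $g$ may be of unbounded order or discontinuous.
		\item Spreading the Gauss--Bonnet mass at each point uniformly over the ball of radius $s$ around it gives a formula of range $3s$.
		\item Consider a random vector field with isolated zeros whose indices have an integrable absolute sum. Suppose that its law on an open set is determined, compatibly with isometries, by the metric within distance $s$ of that set. Then the expectation of its Poincar\'e--Hopf measure is a formula of any range $r>s$.
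	\end{itemize}
\end{example}

A \textbf{curvature condition} is a connected, open, $\mathrm{O}(n)$-invariant set $U\subset\K$. The main examples are the convex cones $U_+$ and $U_-$ of tensors with positive and with negative sectional curvature. For an $\mathrm{O}(n)$-invariant set $K\subset\K$, let $\Met_K(M)$ be the set of metrics whose curvature tensor lies in $K$ at every point. From now on we fix a curvature condition $U$ with $\Met_U(M)\neq\emptyset$. Compact subsets of $U$ are always taken to be $\mathrm{O}(n)$-invariant.

\begin{defin}\label{def:bounded}
	A local formula on $\Met_U(M)$ is \textbf{bounded} if for every compact $K\subset U$ and every $g_0\in\Met_U(M)$ the total variation $|\mu_g|(M)$ is bounded on the set
	\begin{equation}\label{eq:boundedset}
		\{g\in\Met_K(M)\mid\tfrac12g_0\leq g\leq2g_0\}.
	\end{equation}
\end{defin}

\begin{rmk}\label{rmk:sign}
	If every $\mu_g$ is nonnegative or nonpositive, then $|\mu_g|(M)=|\mu_g(M)|$, and the formula is bounded by (T). More generally, a one-sided estimate $\mu_g\geq-C\vol_g$ with a fixed constant $C$ implies boundedness.
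\end{rmk}

\subsection{Gluing metrics}

Let $B_\rho\subset\R^n$ be the open ball of radius $\rho$ around $0$. For a symmetric $2$-tensor $h$ on $B_\rho$ set
\[
\|h\|_\rho=\sup_{B_\rho}\big(\rho^{-2}|h|+\rho^{-1}|\partial h|+|\partial^2h|\big).
\]
There is a constant $c_n$ with $\|q_R\|_\rho\leq c_n|R|$. By \eqref{eq:curv}, for small $\rho^2\|h\|_\rho$ we have
\begin{equation}\label{eq:curv2}
	R[\delta+h]=\Lin h+O\big(\rho^2\|h\|_\rho^2\big)\qquad\text{on }B_\rho.
\end{equation}
Let $g$ be a metric on $M$ whose curvature tensor in some frame at a point $x$ is $R'$. In the corresponding normal coordinates, $g=\delta+q_{R'}$ up to terms of third order. Hence for every $R\in\K$ and all small $\rho$,
\begin{equation}\label{eq:normal}
	\|g-\delta-q_R\|_\rho\leq c_n|R'-R|+C_g\rho,
\end{equation}
where $C_g$ does not depend on the point or the frame.

The first lemma is a quantitative case of Gromov's local flexibility \cite{Gromov,BH}. It is proved with the usual logarithmic cut-off.

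\begin{lemma}\label{lem:transplant}
	For $R_0,R_1\in U$ there are $\theta,\varepsilon\in(0,\frac14)$ and a compact set $K\subset U$ with the following property. Let $\rho\leq\varepsilon$, and let $g_a=\delta+q_{R_a}+u_a$, $a=0,1$, be metrics on $B_\rho$ with $\|u_a\|_\rho\leq\varepsilon$. Then there is a metric $\hat g$ on $B_\rho$ with curvature in $K$ such that
	\[
	\hat g=g_1\text{ on }B_{\theta\rho},\qquad\hat g=g_0\text{ outside }B_{\rho/2},\qquad\tfrac12g_0\leq\hat g\leq2g_0.
	\]
\end{lemma}

\begin{proof}
	Choose a smooth path $\gamma\colon\R\to U$ with $\gamma(s)=R_1$ for $s\leq-1$ and $\gamma(s)=R_0$ for $s\geq0$. Let $K\subset U$ be a compact neighborhood of its image. For $T\geq1$ put
	\[
	S(x)=\gamma\Big(\frac1T\log\frac{4|x|}{\rho}\Big),\qquad h(x)=q_{S(x)}(x),\qquad\theta=\tfrac14e^{-T}.
	\]
	Then $h=q_{R_1}$ on $B_{\theta\rho}$ and $h=q_{R_0}$ outside $B_{\rho/4}$. We have $|\partial^kS|\leq CT^{-1}|x|^{-k}$ for $k=1,2$. It follows that $|\Lin h-S|\leq C/T$ and $\|h\|_\rho\leq C$, with $C$ independent of $T$ and $\rho$. Take a cut-off function $\zeta$ which is supported in $B_{1/2}$ and equal to $1$ on $B_{1/4}$, and define
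	\[
	\hat g=\delta+h+\zeta(x/\rho)\,u_1+\big(1-\zeta(x/\rho)\big)u_0.
	\]
	By \eqref{eq:curv2}, $|R[\hat g]-S|\leq C(T^{-1}+\varepsilon+\rho^2)$. Moreover $\hat g-\delta$ and $g_0-\delta$ are $O(\rho^2)$. It suffices to choose $T$ large and $\varepsilon$ small.
\end{proof}

\begin{cor}\label{cor:realize}
	Every germ of a metric whose curvature tensor at the base point lies in $U$ is isometric to a germ of a metric in $\Met_U(M)$. In particular, every $R\in U$ occurs as a curvature tensor of such a metric.
\end{cor}

\begin{proof}
	Write the given germ and any metric in $\Met_U(M)$ in normal coordinates, and apply Lemma \ref{lem:transplant} for small $\rho$, using \eqref{eq:normal}. For the last statement take the germ $\delta+q_R$.
\end{proof}

If the two curvature tensors are close, the transition fits into a thin shell.

\begin{lemma}\label{lem:shell}
	Let $K\subset U$ be compact and let $R$ be an interior point of $K$. There is $c>0$ with the following property. Let $0<\tau<\frac12$ and $\rho\leq c$, and let $g_a=\delta+q_R+u_a$, $a=0,1$, be metrics on $B_\rho$ with $\|u_a\|_\rho\leq c\tau^2$. Then there is a metric $\hat g\leq2\delta$ on $B_\rho$ with curvature in $K$ which equals $g_1$ on $B_{(1-\tau)\rho}$ and equals $g_0$ outside a compact subset of $B_\rho$.
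\end{lemma}

\begin{proof}
	Take $\zeta\in C_c^\infty(B_\rho)$ with $\zeta=1$ on $B_{(1-\tau)\rho}$ and $|\partial^k\zeta|\leq C(\tau\rho)^{-k}$ for $k\leq2$. Put $u=\zeta u_1+(1-\zeta)u_0$ and $\hat g=\delta+q_R+u$. Then $\|u\|_\rho\leq Cc$, where $C$ does not depend on $\tau$ or $\rho$. By \eqref{eq:curv2}, the curvature of $\hat g$ is close to $R$ if $c$ is small.
\end{proof}

\section{The density of a local formula}\label{sec:density}

Until Theorem \ref{thm:rigidity}, $\mu$ is a bounded local formula of range $0$ on $\Met_U(M)$. By (L), an isometry between open sets then identifies the restrictions of the measures, and hence also their total variations. We write $B^g(x,s)$ for open geodesic balls.

\begin{prop}\label{prop:bound}
	For every compact $K\subset U$ there is a constant $C_K$ such that $|\mu_g|\leq C_K\vol_g$ for all $g\in\Met_K(M)$.
\end{prop}

\begin{proof}
	Fix $g_0\in\Met_U(M)$, and let $R_0$ be its curvature tensor in a frame at some point. Let $R_1\in K$. Lemma \ref{lem:transplant} provides $\theta$, $\varepsilon$ and a compact set $K_1\subset U$, which we enlarge so that $g_0\in\Met_{K_1}(M)$. Put $\varepsilon'=\varepsilon/(2c_n)$. There is a nonempty open set $O_0\subset M$ at every point of which the curvature tensor of $g_0$, in a suitable frame, is within $\varepsilon'$ of $R_0$. For small $\rho$ we can find $N\geq c_0\rho^{-n}$ disjoint $g_0$-balls of radius $\rho$ with centers in $O_0$. Here $c_0>0$ depends only on $g_0$ and $O_0$.

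	Now let $g\in\Met_K(M)$, and let $x$ be a point at which the curvature tensor of $g$, in some frame, is within $\varepsilon'$ of $R_1$. By \eqref{eq:normal}, Lemma \ref{lem:transplant} applies in each of the $N$ balls, with $g_1$ the expression of $g$ in normal coordinates at $x$. This requires only that $\rho$ be less than a constant depending on $g$, $g_0$ and $R_1$, but not on $x$. We obtain a metric $\hat g\in\Met_{K_1}(M)$ with $\frac12g_0\leq\hat g\leq2g_0$ which contains $N$ disjoint isometric copies of $B^g(x,\theta\rho)$. By (L) and boundedness,
	\[
	c_0\rho^{-n}\,|\mu_g|\big(B^g(x,\theta\rho)\big)\leq|\mu_{\hat g}|(M)\leq C_1,
	\]
	where $C_1$ depends only on $K_1$ and $g_0$.

	Finitely many of the $\varepsilon'$-balls around tensors $R_1$ cover $K$. Hence there is a constant $C$ such that for every $g\in\Met_K(M)$ there is $s_0>0$ with
	\[
	|\mu_g|\big(B^g(x,s)\big)\leq Cs^n\qquad\text{for all }x\in M,\ s\leq s_0.
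	\]
	Let $A\subset M$ be compact and let $A_s$ be its $s$-neighborhood. Fubini's theorem gives
	\[
	\int_A\vol_g\big(B^g(y,s)\big)\,d|\mu_g|(y)\leq\int_{A_s}|\mu_g|\big(B^g(x,s)\big)\,d\vol_g(x)\leq Cs^n\vol_g(A_s).
	\]
	Dividing by $s^n$ and letting $s\to0$ yields $|B_1|\,|\mu_g|(A)\leq C\vol_g(A)$, where $|B_1|$ is the Euclidean volume of $B_1$. Inner regularity extends this to Borel sets.
\end{proof}

Next we compare the masses of small balls. This type of argument is known as the blow-up method for integral representations in the calculus of variations, see for example \cite{BFM}. Here (T) takes the place of lower semicontinuity.

\begin{prop}\label{prop:secondorder}
	There is a continuous $G$-invariant function $\beta\colon U\to\R$ such that $\mu_g=\beta(R_g)\vol_g$ for all $g\in\Met_U(M)$.
\end{prop}

\begin{proof}
	For $g\in\Met_U(M)$ and $x\in M$ put
	\[
	D(g,x)=\limsup_{\rho\to0}\frac{\mu_g(B^g(x,\rho))}{|B_1|\,\rho^n}.
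	\]
	By Proposition \ref{prop:bound} this is finite, and $\mu_g$ has a bounded density. By Lebesgue's differentiation theorem, the density equals $D(g,x)$ almost everywhere.

	Fix $g$, $x$ and a frame at $x$, and let $R$ be the corresponding curvature tensor. Choose a compact set $K\subset U$ which contains all curvature tensors of $g$ in its interior, and take $c$ from Lemma \ref{lem:shell}. Let $0<\tau<\frac12$. Let $g'\in\Met_U(M)$ have curvature tensor $R'$ in a frame at a point $x'$, and assume
	\begin{equation}\label{eq:close}
		c_n|R'-R|\leq\tfrac12c\tau^2.
	\end{equation}
	Identify $B^g(x,\rho)$ and $B^{g'}(x',\rho)$ with $B_\rho$ by normal coordinates. For small $\rho$, \eqref{eq:normal} and Lemma \ref{lem:shell} give a metric $\hat g\in\Met_K(M)$ which equals $g'$ on $B_{(1-\tau)\rho}$ and equals $g$ outside a compact subset of $B_\rho$.

	By (L), the measures $\mu_{\hat g}$ and $\mu_g$ agree on $M\setminus B_\rho$. By (T), it follows that $\mu_{\hat g}(B_\rho)=\mu_g(B_\rho)$. Again by (L), $\mu_{\hat g}$ and $\mu_{g'}$ agree on $B_{(1-\tau)\rho}$. Proposition \ref{prop:bound}, applied to $\hat g$ on the remaining shell, shows that
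	\[
	\big|\mu_g\big(B^g(x,\rho)\big)-\mu_{g'}\big(B^{g'}(x',(1-\tau)\rho)\big)\big|\leq C\tau\rho^n.
	\]
	The constant depends only on $K$. Thus $|D(g,x)-(1-\tau)^nD(g',x')|\leq C\tau/|B_1|$. Since $|D(g,x)|\leq C_K$, we conclude that
	\begin{equation}\label{eq:holder}
		|D(g,x)-D(g',x')|\leq C'\tau
	\end{equation}
	whenever \eqref{eq:close} holds, with $C'$ independent of $g'$, $x'$ and $\tau$.

	If $R'=R$, we may let $\tau\to0$. So $D(g,x)=\beta(R)$ for a function $\beta$, which is defined on all of $U$ by Corollary \ref{cor:realize}. It is $G$-invariant because the frames were arbitrary, and it is continuous by \eqref{eq:holder}.
\end{proof}

The following step is the oscillation argument by which null Lagrangians are shown to be affine in rank-one directions \cite{BCO}.

\begin{prop}\label{prop:polynomial}
	The function $\beta$ is the restriction of a polynomial on $\K$.
\end{prop}

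\begin{proof}
	Let $R\in U$, and let $w=w(\xi,\eta)\neq0$ be such that the segment from $R-w$ to $R+w$ lies in $U$. By Corollary \ref{cor:realize}, some $g\in\Met_U(M)$ has curvature tensor $R$ at a point. We work in the corresponding normal coordinates. Let $\zeta\in C_c^\infty(B_1)$ take values in $[0,1]$, and let $\varphi$ be smooth and $1$-periodic with $|\varphi''|\leq1$. Put
	\[
	h_\rho(x)=-2\rho^4\,\zeta(x/\rho)\,\varphi(\xi\cdot x/\rho^2)\,\eta\otimes\eta.
	\]
	The norms $\|h_\rho\|_\rho$ stay bounded as $\rho\to0$. By \eqref{eq:wave}, \eqref{eq:curv2} and \eqref{eq:normal},
	\[
	R[g+h_\rho]=R+\zeta(x/\rho)\,\varphi''(\xi\cdot x/\rho^2)\,w+O(\rho)\qquad\text{on }B_\rho.
	\]
	Hence $g+h_\rho\in\Met_U(M)$ for small $\rho$. By (T), the integrals of $\beta$ over $B_\rho$ for $g$ and for $g+h_\rho$ coincide. We substitute $x=\rho y$ and let $\rho\to0$. The phase $\xi\cdot y/\rho$ equidistributes modulo $1$, so
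	\[
	\int_{B_1}\int_0^1\beta\big(R+\zeta(y)\varphi''(s)\,w\big)\,ds\,dy=|B_1|\,\beta(R).
	\]
	Now let $\zeta$ tend to $1$, and let $\varphi''$ tend to the function that equals $1$ on $(0,\frac12)$ and $-1$ on $(\frac12,1)$. Dominated convergence gives
	\[
	\beta(R+w)+\beta(R-w)=2\beta(R).
	\]
	Positive multiples of $w$ are again of the form $w(\xi,\eta)$, and $\beta$ is continuous. Therefore $\beta$ is affine on every segment in $U$ parallel to some $w(\xi,\eta)$.

	Choose a basis of $\K$ consisting of such tensors. On each coordinate box in $U$, the function $\beta$ is affine in every coordinate separately, and thus it is a polynomial. As $U$ is connected, the polynomial is the same on all boxes.
\end{proof}

The polynomial $\beta$ is $G$-invariant, because it is so on the open set $U$. Small perturbations of a metric in $\Met_U(M)$ remain in $\Met_U(M)$. Thus (T) and Corollary \ref{cor:realize} imply that $E_\beta$ vanishes at every $4$-jet with curvature tensor in $U$. Proposition \ref{prop:invariant} now yields the following classification.

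\begin{thm}\label{thm:rigidity}
	Let $M$ be a closed connected manifold and let $U$ be a curvature condition with $\Met_U(M)\neq\emptyset$. For every bounded local formula $\mu$ of range $0$ on $\Met_U(M)$ there is a characteristic density $\beta$ such that
	\[
	\mu_g=\beta(R_g)\vol_g\qquad\text{for all }g\in\Met_U(M).
	\]
\end{thm}

For $G=\mathrm{O}(n)$ and total mass $\chi(M)\neq0$, the density must be $\Pf$ itself. Together with Remark \ref{rmk:sign}, this proves part (i) of the Main Theorem. Boundedness cannot be omitted, as the formula $(\Pf(R_g)+\Delta_g\mathrm{scal}_g)\vol_g$ shows.

Since the theorem assumes no continuity in $g$, it can be applied to arbitrary weak limits. This gives a local index theorem that does not presuppose an asymptotic expansion.

\begin{cor}\label{cor:limit}
	Let $G=\mathrm{SO}(n)$. For every $t>0$ and every closed connected oriented Riemannian $n$-manifold $(M,g)$ let $\mu_g^t$ be a finite signed Borel measure on $M$. Assume the following as $t\searrow0$.
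	\begin{enumerate}
		\item[(a)] If $\phi\colon(O,g)\to(O',g')$ is an isometry between open subsets of two such manifolds and $f\in C_c^\infty(O')$, then $\int f\circ\phi\,d\mu^t_g-\int f\,d\mu^t_{g'}\to0$.
		\item[(b)] The mass $\mu_g^t(M)$ converges to a number $I(M)$ which does not depend on $g$.
		\item[(c)] The function $g\mapsto\limsup_{t\searrow0}|\mu_g^t|(M)$ is bounded on each of the sets \eqref{eq:boundedset}, with $U=\K$.
	\end{enumerate}
	Then there is a characteristic density $\beta$ such that $\mu^t_g\to\beta(R_g)\vol_g$ weakly for all $(M,g)$.
\end{cor}

\begin{proof}
	Fix an ultrafilter on $(0,1)$ converging to $0$. By (c), the weak limits of the $\mu_g^t$ along it exist. On each $M$ they form a bounded local formula of range $0$, which is given by a characteristic density. By (a) and Corollary \ref{cor:realize}, the density is the same for all $M$. By (b), its integral over $M$ is $I(M)$. These integrals determine it: for even $n$ the sphere determines the coefficient of $\Pf$, and the Pontryagin numbers are linearly independent by Thom's theorem \cite[Theorem 16.8]{MS}. So the limit does not depend on the ultrafilter, which means that $\mu_g^t$ converges.
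\end{proof}

\section{The sign problem}\label{sec:sign}

In this section $G=\mathrm{O}(n)$. To treat formulas of positive range, we convert Theorem \ref{thm:rigidity} into a statement about finitely many metrics. The argument is an instance of Tarski's alternative between invariant measures and paradoxical decompositions \cite{TW}.

\begin{defin}
	Let $X$ and $Y$ be finite disjoint unions of Borel subsets of manifolds $(M,g)$ with $g\in\Met_U(M)$. We say that $X$ \textbf{packs into} $Y$, and write $X\preceq Y$, if the summands of $X$ can be partitioned into finitely many Borel pieces $A$, each equipped with an isometry $\phi_A$ defined on an open neighborhood of $\overline{A}$, such that the images $\phi_A(A)$ are pairwise disjoint subsets of $Y$.

	A \textbf{compression} is a packing
	\[
	(M,g_1)\sqcup\dots\sqcup(M,g_p)\ \preceq\ (M,g'_1)\sqcup\dots\sqcup(M,g'_q)\qquad\text{with }p>q,
	\]
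	where all metrics belong to $\Met_U(M)$.
\end{defin}

The relation $\preceq$ is transitive and compatible with disjoint unions.

Let $V$ be the direct sum, over all $g\in\Met_U(M)$, of the spaces of real Borel functions on $(M,g)$ with finitely many values. We write $\one_g$ for the constant function $1$ in the summand of $g$, and $V_0$ for the span of the $\one_g$. Let $V_1$ be the span of all differences $\one_A-\one_{\phi(A)}$, where $\phi\colon(O,g)\to(O',g')$ is an isometry between open sets and $A$ is a Borel set with $\overline{A}\subset O$. The two terms lie in the summands of $g$ and $g'$ respectively. Finally, let
\[
\mathcal{C}=\{f\in V\mid f\geq0\}+V_1.
\]
This is a convex cone, and $V=V_0+\mathcal{C}$.

\begin{lemma}\label{lem:compress}
	If $\sum_ga_g\one_g\in\mathcal{C}$ and $\sum_ga_g<0$, then a compression exists.
\end{lemma}

\begin{proof}
	By assumption there are finitely many sets $A_k$, isometries $\phi_k$ and numbers $t_k$ with
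	\[
	\sum_ga_g\one_g\geq\sum_kt_k\big(\one_{A_k}-\one_{\phi_k(A_k)}\big),\qquad\sum_ga_g<0.
	\]
	For fixed sets, this is a finite system of linear inequalities in the $a_g$ and $t_k$ with integer coefficients. It therefore has an integer solution. After inverting and repeating some of the $\phi_k$, we may assume that $t_k=1$ for all $k$.

	Let $X$ consist of $-a_g$ copies of $(M,g)$ for each $g$ with $a_g<0$, and let $Y$ consist of $a_g$ copies for each $g$ with $a_g>0$. Then $X$ has more components than $Y$. Put $Z=\bigsqcup_kA_k$. The inequality says that each point of each $(M,g)$ is covered at least as often by $Y\sqcup\bigsqcup_k\phi_k(A_k)$ as by $X\sqcup Z$. Cutting along the finitely many sets involved, and using first identity maps and then the $\phi_k^{-1}$, we get
	\[
	X\sqcup Z\preceq Y\sqcup Z.
	\]
	By induction, $NX\sqcup Z\preceq NY\sqcup Z$ for all $N\geq1$, where $NX$ denotes $N$ disjoint copies of $X$. Each $A_k$ lies in some $(M,g)$, so $Z$ packs into a finite union $Y'$ of such manifolds. Hence $NX\preceq NY\sqcup Y'$, and for large $N$ this is a compression.
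\end{proof}

Suppose now that there is no compression. By Lemma \ref{lem:compress}, the functional $\sum a_g\one_g\mapsto\sum a_g$ is nonnegative on $V_0\cap\mathcal{C}$. Since $V=V_0+\mathcal{C}$, the extension theorem of M.~Riesz extends it to a linear functional $\Lambda$ on $V$ which is nonnegative on $\mathcal{C}$. In particular $\Lambda$ vanishes on $V_1$.

On the summand of $g$, the functional $\Lambda$ is positive and $\Lambda(\one_g)=1$. It thus extends to uniform limits, and its restriction to $C(M)$ is integration against a probability measure $\mu_g$. Let $\phi\colon(O,g)\to(O',g')$ be an isometry and $f\in C_c(O')$. Approximating $f$ uniformly by simple functions supported in $\operatorname{supp}f$, we find
\[
\int f\circ\phi\,d\mu_g=\int f\,d\mu_{g'}.
\]
So $\mu$ is a nonnegative local formula of range $0$ and total mass $1$. By Theorem \ref{thm:rigidity}, $\mu_g=c\,\Pf(R_g)\vol_g$ with $c\,\chi(M)=1$. By Corollary \ref{cor:realize}, $c\,\Pf\geq0$ on $U$.

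Conversely, suppose that $\chi(M)\neq0$ and $\chi(M)\Pf\geq0$ on $U$. Then the measures $\chi(M)^{-1}\Pf(R_g)\vol_g$ are probability measures which are preserved by isometries, so no compression exists. We have proved the following alternative.

\begin{thm}\label{thm:alternative}
	Let $M$ be a closed connected manifold and let $U$ be a curvature condition with $\Met_U(M)\neq\emptyset$. Then exactly one of the following holds.
	\begin{enumerate}
		\item[(a)] $\chi(M)\neq0$, and $\chi(M)\,\Pf(R)\geq0$ for all $R\in U$.
		\item[(b)] There is a compression by metrics in $\Met_U(M)$.
	\end{enumerate}
\end{thm}

To apply this to $U_\pm$ we use Geroch's theorem.

\begin{thm}[Geroch, \cite{Geroch}]\label{thm:geroch}
	In dimension six there is an algebraic curvature tensor $R$ with positive sectional curvature and $\Pf(R)<0$.
\end{thm}

For $n=2m>6$, form the direct sum of this tensor with $m-3$ copies of the curvature tensor of $S^2$. The sum has nonnegative sectional curvature, and its integrand is negative because $\Pf$ is multiplicative. Adding a small multiple of the curvature tensor of $S^n$ gives an element of $U_+$ with $\Pf<0$. The sphere itself has $\Pf>0$, and $\Pf(-R)=(-1)^m\Pf(R)$. Hence for every even $n\geq6$, the polynomial $\Pf$ takes both signs on $U_+$ and on $U_-$. In dimensions two and four, $(\pm1)^m\Pf>0$ on $U_\pm$ \cite{Chern}. Theorem \ref{thm:alternative} therefore gives:

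\begin{cor}\label{cor:packing}
	Let $M$ be a closed connected manifold of even dimension $n$ which admits a metric of negative (respectively positive) sectional curvature. A compression by metrics of negative (respectively positive) sectional curvature on $M$ exists if and only if $n\geq6$.
\end{cor}

The next corollary contains part (ii) of the Main Theorem. It shows in addition that a definite proportion of the mass has the wrong sign.

\begin{cor}\label{cor:hopf}
	Let $n\geq6$ be even, and let $M$ be a closed connected $n$-manifold with $\chi(M)\neq0$ and $\Met_{U_\pm}(M)\neq\emptyset$. There are constants $\kappa,a,r_0>0$ with the following property. Let $\mu$ be a local formula of total mass $\chi(M)$ which is either
	\begin{itemize}
		\item of range $r_0$ on the set of metrics with $a\leq\pm\sec\leq1$, or
		\item of any range $r\geq0$ on $\Met_{U_\pm}(M)$.
	\end{itemize}
	Then there are a metric $g$ in this set and a Borel set $W\subset M$ with
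	\[
	\frac{\mu_g(W)}{\chi(M)}\leq-\kappa.
	\]
\end{cor}

\begin{proof}
	Take a compression $X\preceq Y$ of $p$ copies of $M$ into $q$ copies. After scaling its finitely many metrics by a common factor, they all satisfy $a\leq\pm\sec\leq1$ for some $a>0$. The closure of each piece $A$ is a compact subset of the domain of $\phi_A$. So there is $r_0>0$ such that each $A$ has distance at least $r_0$ from the complement of the domain of $\phi_A$, and each $\phi_A(A)$ has distance at least $r_0$ from the complement of its image.

	Let $\mu$ have range $r_0$. By (L), the sets $\phi_A(A)$ together have mass $\mu(X)=p\,\chi(M)$. Their complement in $Y$ consequently has mass $(q-p)\chi(M)$. The part $W$ of this complement in one of the $q$ components of $Y$ satisfies the assertion with $\kappa=(p-q)/q$.

	For a formula of range $r$ on $\Met_{U_\pm}(M)$, multiply all metrics of the compression by $\lambda^2$, where $\lambda r_0\geq r$, and argue in the same way.
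\end{proof}

Closed hyperbolic manifolds exist in every dimension \cite{Borel}. Taking one of them, or the sphere, we obtain constants that depend only on $n$. In particular, none of the constructions in Example \ref{ex:formulas} has the predicted sign on all negatively curved, or on all positively curved, closed manifolds of an even dimension $n\geq6$. The same follows for nonpositive and nonnegative curvature, since these classes are larger.

\begin{rmk}
	The proof of Corollary \ref{cor:hopf} applies to every curvature condition $U$ which is a cone, for instance to a strict pointwise pinching condition. Thus, if $\chi(M)\neq0$, a local formula of finite range and total mass $\chi(M)$ which has a sign exists on $\Met_U(M)$ exactly when the Gauss--Bonnet integrand itself has that sign on $U$.
\end{rmk}

\begin{rmk}
	The range has to be small in relation to the curvature. On the set of metrics with $\sec\geq1$ on $S^{2m}$, the diameter is at most $\pi$, and $2\vol_g/\vol_g(S^{2m})$ is a positive local formula of any range $r>\pi$. Our results do not concern global constructions, such as $L^2$-cohomology or the non-local index expectations of \cite{Knill2}. In a compression $X\preceq Y$, the unused part of $Y$ has the Euler characteristic $(q-p)\chi(M)$ according to every formula of small range, but it is not a closed manifold. Hopf's problem in negative curvature is left open.
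\end{rmk}

\end{document}
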